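\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newenvironment{pf}[1][Proof]{\par\noindent\textit{#1:}\ }{\hfill$\Box$\par\medskip}
\newcommand{\Lt}{\mathbb{L}^3}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathcal{Z}}

\begin{document}

\title{\textbf{Rotational Solutions of the $O(2,1)$ Nonlinear Sigma Model through the Conformal Gauss Map}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Barros, Caballero and Ortega classified the rotational surfaces in Lorentz--Minkowski space whose Gauss map solves the two-dimensional $O(2,1)$ Nonlinear Sigma Model. We give a short, self-contained proof that treats all three kinds of axis together. It rests on one identity for the conformal Gauss map. Applied to a linear function, the identity turns the field equation into the equation of free elastic curves. Applied to two invariant functions, it yields a constant Wronskian, which forces a solution to be totally umbilical as soon as it meets the axis or a light-like orbit. We also correct one point of the statement: for a light-like axis, the plane carrying the elastic curves is flat.
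\end{abstract}

\section{Introduction}

The Gauss map $N$ of a non-degenerate surface in the Lorentz--Minkowski space $\Lt$ takes values in a de Sitter plane or in a hyperbolic plane. It is therefore a field of the two-dimensional $O(2,1)$ Nonlinear Sigma Model, with action $\int\|dN\|^2dA$. The critical surfaces, called \emph{solutions}, are the Willmore surfaces of $\Lt$. Barros, Caballero and Ortega \cite{BCO} determined the solutions that are invariant under a group of rotations. There are three such groups, $\mathbf A_1$, $\mathbf A_2$ and $\mathbf A_3$, with time-like, space-like and light-like axis respectively.

In Euclidean space, Willmore surfaces of revolution are generated by free elastic curves of the hyperbolic plane \cite{BG,LS}. The Lorentzian problem is harder because a smooth invariant surface may contain light-like orbits, and along them the description by a profile curve breaks down. In \cite{BCO} this is handled by classifying all $\mathbf A_2$-invariant surfaces through a gluing construction, and then examining the curvature of the elastic curves in terms of Jacobi functions. That proof, the only one we know of, also uses a Gauss--Bonnet formula for non-null polygons, symmetric criticality, and the first variation of the Willmore functional in an arbitrary semi-Riemannian three-manifold.

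The proof below needs none of these tools. It has three steps.
\begin{enumerate}
\item One first variation formula gives both the field equation, $LH=0$, and the equation of free elastic curves. Here $H$ is the mean curvature and $L$ is a second order operator. Moreover,
\[
L\big(Hf+N(f)\big)=f\,LH
\]
whenever $f$ is a function on $\Lt$ whose Hessian is a constant multiple of the metric (Section \ref{sec:field}).
\item For a suitable linear $f$, this identity says that the two equations are equivalent wherever the orbits are non-null curves (Section \ref{sec:fund}).
\item For two invariant functions $f$, it gives a Wronskian that is constant on the whole surface. This Wronskian vanishes on the axis and on light-like orbits, and it measures the difference of the principal curvatures (Section \ref{sec:cross}).
\end{enumerate}

The functions $Hf+N(f)$ are the components of the conformal Gauss map. Its harmonicity on Willmore surfaces goes back to Blaschke \cite{Bl} and Bryant \cite{Br}; see Al\'{\i}as and Palmer \cite{AP} for Lorentzian space forms. Our Wronskians are fluxes of the associated conservation laws, which are written in this form by Marque \cite{Ma}. Flux arguments were used to prove rigidity of Euclidean Willmore surfaces by Palmer \cite{Pa}, and by Gruber, Toda and Tran \cite{GTT}. What we add is that a single light-like orbit makes the fluxes vanish, so that no gluing has to be studied. Everything we need from this theory is proved below.

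The result is the following. The surfaces may have boundary, and they need not be compact or embedded.

\begin{thm}\label{main}
A connected non-degenerate surface in $\Lt$ with a rotational symmetry is a solution of the $O(2,1)$ Nonlinear Sigma Model if and only if it is one of the following:
\begin{enumerate}
\item A piece of a Lorentzian plane orthogonal to the rotation axis.
\item A piece of a one-sheet hyperboloid $\langle p-p_0,p-p_0\rangle=R^2$, with $p_0$ on the rotation axis.
\item A surface generated by rotating a clamped free elastic curve, as in the table below.
\item A piece of a space-like plane, or of a sheet of $\langle p-p_0,p-p_0\rangle=-R^2$, that meets a time-like rotation axis orthogonally.
\end{enumerate}
\end{thm}

\begin{center}
\begin{tabular}{|c|l|l|l|l|}
\hline
\textbf{Group}&\textbf{Axis}&\textbf{Orbits}&\textbf{Surface}&\textbf{Free elastic curve}\\
\hline\hline
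$\mathbf A_1$&time-like&circles&Riemannian&space-like, anti de Sitter plane\\
$\mathbf A_1$&time-like&circles&Lorentzian&time-like, anti de Sitter plane\\
\hline
$\mathbf A_2$&space-like&hyperbolas&Riemannian&space-like, de Sitter plane\\
$\mathbf A_2$&space-like&hyperbolas&Lorentzian&time-like, de Sitter plane\\
$\mathbf A_2$&space-like&hyperbolas&Lorentzian&hyperbolic plane\\
\hline
$\mathbf A_3$&light-like&parabolas&Riemannian&space-like, flat Lorentzian plane\\
$\mathbf A_3$&light-like&parabolas&Lorentzian&time-like, flat Lorentzian plane\\
\hline
\end{tabular}
\end{center}

This is the main theorem of \cite{BCO}, with two differences. First, the last two rows there read ``anti de Sitter plane''. Our half-plane and its metric are the same as theirs, but that metric is flat, so the name has to be changed; Section \ref{sec:par} gives an example. Second, item 4 does not appear in \cite{BCO}, where the $\mathbf A_1$-invariant surfaces are annuli away from the axis. It consists of surfaces of the first row, generated by geodesics, with their point on the axis added.

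\section{Preliminaries}\label{sec:prel}

All objects are smooth. Let $M$ be a connected surface and $\phi:M\to(\Lt,g=\langle\,,\rangle)$ a non-degenerate immersion with unit normal $N$. Put
\[
\eps=\langle N,N\rangle,\qquad S=-dN,\qquad H=\tfrac12\tr S,\qquad S_0=S-HI .
\]
Then $\|dN\|^2=\tr S^2$. The operator $S$ need not be diagonalizable. The symbols $\nabla$, $\nabla^2$, $\dv$ and $\Delta$ refer to the induced metric. Pointwise identities are checked at interior points, and they extend to $\partial M$ by continuity.

As in \cite{BCO}, $\phi$ is a \emph{solution} if, on every compact simply connected domain bounded by finitely many non-null arcs, it is critical for $\int\tr S^2\,dA$ under variations that fix $\phi$ and $N$ along the boundary. A non-null curve in a Riemannian or Lorentzian surface is a \emph{clamped free elastic curve}, or \emph{elastica}, if each compact arc of it is critical for $\int\kappa^2ds$ under variations that fix the end points and end velocities.

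Let $\{\sigma_t\}$ be the group of rotations about the axis spanned by $\vec x=(1,0,0)$, and let $X$ be its Killing field. In suitable linear coordinates,
\[
\begin{array}{llll}
\mathbf A_1:& g=-dx^2+dy^2+dz^2,& X=(0,-z,y),& \langle X,X\rangle=y^2+z^2,\\
\mathbf A_2:& g=dx^2+dy^2-dz^2,& X=(0,z,y),& \langle X,X\rangle=z^2-y^2,\\
\mathbf A_3:& g=-2\,dx\,dy+dz^2,& X=(z,0,y),& \langle X,X\rangle=y^2.
\end{array}
\]
In each case $X$ vanishes exactly on the axis. The set $\Z=\{\langle X,X\rangle=0\}$ is, respectively, the axis, two degenerate planes, or one degenerate plane. The components of $\Lt\setminus\Z$ are the \emph{fundamental regions}. Each is swept out by rotating a half-plane $P=\{(x,r):r>0\}$, and in the resulting coordinates
\begin{equation}\label{warp}
X=\partial_t,\qquad g=g_P+\delta\,r^2dt^2,\qquad \delta=\pm1 .
\end{equation}
Up to the isometry $p\mapsto-p$, which commutes with $\sigma_t$, there are four cases:
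\[
\begin{array}{|l|c|c|r|r|c|}
\hline
\text{Region}&\sigma_t(x,r)&g_P&\delta&C&\chi(t)\\
\hline
\mathbf A_1&(x,\,r\cos t,\,r\sin t)&-dx^2+dr^2&1&-1&\cos t\\
\mathbf A_2,\ z>|y|&(x,\,r\sinh t,\,r\cosh t)&dx^2-dr^2&1&1&\cosh t\\
\mathbf A_2,\ y>|z|&(x,\,r\cosh t,\,r\sinh t)&dx^2+dr^2&-1&-1&\cosh t\\
\mathbf A_3,\ y>0&(x+\frac12rt^2,\,r,\,rt)&-2\,dx\,dr&1&0&1\\
\hline
\end{array}
\]
Here $C$ is the Gaussian curvature of $\bar g=g_P/r^2$. Since $g_P$ is flat and $r$ is affine, it is given by $C=r^2\Delta_P\log r=-g_P(dr,dr)$. Thus $(P,\bar g)$ is, in this order, the half-plane model of the anti de Sitter, de Sitter, hyperbolic and flat Lorentzian plane. The last column has two properties that we shall use:
\begin{equation}\label{chi}
r\chi(t)\ \text{ is a linear function on }\Lt,\qquad \delta\chi''=C\chi .
\end{equation}

We say that $\phi$ is \emph{rotational} if $\phi(M)$ is invariant under $\{\sigma_t\}$. Then $X$ is tangent to the surface. Otherwise the rotations of a small piece would fill an open subset of $\Lt$, whereas $\phi(M)$ has measure zero. So $X$ is a vector field on $M$, whose local flow is induced by $\sigma_t$ and carries $N$ to itself. The open set
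\[
M_0=\phi^{-1}(\Lt\setminus\Z)
\]
is dense in $M$, because no open piece of a non-degenerate surface lies in a line or in a degenerate plane.

Near an interior point of $M_0$, flowing a level curve of $t$ gives coordinates in which
\begin{equation}\label{param}
\phi(s,t)=\sigma_t(\alpha(s)),
\end{equation}
where the \emph{profile} $\alpha$ is a non-null curve in $P$. We parametrize it so that $\bar g(\alpha',\alpha')=\eps_1=\pm1$. The surface is \emph{generated by} a curve $\alpha$ in $P$ if all its local profiles are arcs of $\alpha$, and $\phi(M)$ is the union of the orbits through $\alpha$.

\section{The field equation and the conformal Gauss map}\label{sec:field}

On any non-degenerate surface in $\Lt$, define
\[
L=\Delta+\eps\tr S_0^2 .
\]
The Codazzi equation gives $\dv S=\nabla\tr S$, that is, $\dv S_0=\nabla H$.

\begin{lem}\label{EL}
The immersion $\phi$ is a solution if and only if it satisfies the Willmore equation $LH=0$. A unit speed curve in a surface of constant curvature $C$, whose tangent and normal have causal characters $\eps_1$ and $\eps$, is an elastica if and only if
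\begin{equation}\label{elastica}
2\eps_1\kappa''+\eps\kappa^3+2C\kappa=0 .
\end{equation}
\end{lem}

\begin{pf}
Both actions are $\int\tr S^2\,dA$ for a hypersurface in a space of constant curvature $C$, so we vary them together. Write $h=\tr S$, and let $V=V^\top+\psi N$ be the variation field. The normal varies by $\dot N=-\eps\nabla\psi-SV^\top$. Hence the boundary conditions make $V^\top$, $\psi$ and $\nabla\psi$ vanish on the boundary. The tangential part contributes $\int\dv\big((\tr S^2)V^\top\big)dA=0$. For the normal part, the standard variation formulas are
\[
(dA)^{\textstyle\cdot}=-\psi h\,dA,\qquad \dot S=\eps\nabla^2\psi+\psi S^2+\eps C\psi I ;
\]
the second comes from differentiating the Weingarten equation. Two integrations by parts and $\dv S=\nabla h$ give $\int\tr(S\nabla^2\psi)\,dA=\int\psi\,\Delta h\,dA$. So the first variation is
\[
\eps\int\psi\,\Big(2\Delta h+\eps\big(2\tr S^3-h\tr S^2\big)+2Ch\Big)\,dA .
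\]
Every $\psi$ with compact support in the interior is admissible. Therefore criticality is equivalent to the vanishing of the large bracket.

For a curve, $S=h=\pm\kappa$ and $\Delta=\eps_1\,d^2/ds^2$, which gives \eqref{elastica}. For a surface in $\Lt$ we have $C=0$ and $h=2H$. The trace-free $2\times2$ operator $S_0$ has $\tr S_0^3=0$, so
\[
\tr S^2=2H^2+\tr S_0^2,\qquad \tr S^3=2H^3+3H\tr S_0^2 ,
\]
and the bracket equals $4LH$.
\end{pf}

The next lemma is the classical identity for the conformal Gauss map \cite{Bl,Br,AP}. We write $N(f)=df(N)$, and we denote $f\circ\phi$ again by $f$.

\begin{lem}\label{key}
Let $f(p)=\frac\lambda2\langle p,p\rangle+\langle b,p\rangle+c$, with $\lambda,c\in\mathbb R$ and $b\in\Lt$. On any non-degenerate surface, the function $u_f=Hf+N(f)$ satisfies
\begin{equation}\label{identity}
\nabla u_f=f\,\nabla H-S_0\nabla f,\qquad Lu_f=f\,LH .
\end{equation}
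\end{lem}

\begin{pf}
The ambient gradient of $f$ is $\lambda\phi+b=\nabla f+\eps N(f)N$. Differentiate this along the surface and separate the tangent and normal parts:
\[
\nabla^2f=\lambda I+\eps N(f)S,\qquad \nabla\big(N(f)\big)=-S\nabla f .
\]
The second relation gives the formula for $\nabla u_f$. Taking its divergence, and using $\dv S_0=\nabla H$, we get
\[
\Delta u_f=f\Delta H-\tr(S_0\nabla^2f)=f\Delta H-\eps N(f)\tr S_0^2 .
\]
Now add $\eps\,u_f\tr S_0^2$ to both sides.
\end{pf}

\section{Solutions contained in a fundamental region}\label{sec:fund}

Consider a surface of the form \eqref{param}. By \eqref{warp}, its metric is $r^2(\eps_1ds^2+\delta\,dt^2)$. The fields $\partial_s$ and $\partial_t$ are principal, with principal curvatures $k_1$, the curvature of $\alpha$ in $(P,g_P)$, and $k_2=-N(r)/r$. By the rule for a conformal change of metric, the curvature of $\alpha$ in $(P,\bar g)$ is
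\[
\kappa=rk_1+N(r)=r(k_1-k_2).
\]
Consequently,
\begin{equation}\label{local}
S_0\partial_s=\frac{\kappa}{2r}\,\partial_s,\qquad
S_0\partial_t=-\frac{\kappa}{2r}\,\partial_t,\qquad
2r^2L=2\eps_1\partial_s^2+2\delta\,\partial_t^2+\eps\kappa^2 .
\end{equation}

\begin{thm}\label{fund}
A rotational immersion whose image does not meet $\Z$ is a solution if and only if it is generated by an elastica of $(P,\bar g)$.
\end{thm}

\begin{pf}
Apply Lemma \ref{key} to the linear function $f=r\chi(t)$. Since $N(t)=0$,
\[
u_f=\big(Hr+N(r)\big)\chi=r(H-k_2)\chi=\tfrac12\,\kappa(s)\chi(t).
\]
Insert this in $Lu_f=f\,LH$, use \eqref{local} and \eqref{chi}, and cancel $\chi$. The result is
\[
4r^3\,LH=2\eps_1\kappa''+\eps\kappa^3+2C\kappa .
\]
By Lemma \ref{EL}, $\phi$ is a solution if and only if its local profiles are elasticae.

It remains to join the local profiles of a solution. As $M$ is connected, $\phi(M)$ lies in one fundamental region; let $\pi$ be the projection of this region onto $P$. The Lorentzian cross product $N\times X$ is tangent, orthogonal to $X$ and of length $r$, so we may orient each profile by $\partial_s=N\times X$. The local parameters $s$ then differ by constants. They define a function $s$ on the universal cover of $M$, whose range is an interval $J$. An elastica is determined by $\alpha,\alpha',\kappa,\kappa'$ at one parameter value. Continuing along paths, we therefore get $\pi\circ\phi=\alpha\circ s$ for a single elastica $\alpha:J\to P$, which extends by continuity to any end point that $J$ contains. Being invariant, $\phi(M)$ is the union of the orbits through $\alpha$.
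\end{pf}

\section{Solutions that meet the axis or a light-like orbit}\label{sec:cross}

\begin{thm}\label{cross}
If the image of a rotational solution contains a point of $\Z$, then $S_0=0$ on $M$.
\end{thm}

\begin{pf}
The tangent field $Y=N\times X$ is smooth on all of $M$. On $M_0$ it is $\partial_s$. At a point over $\Z$ it is a multiple of $X$: either $X=Y=0$, or $X$ is a null vector, and then it spans its own orthogonal complement in the non-degenerate tangent plane.

Let $f_1,f_2$ be linear combinations of the invariant functions $1$, $\langle\vec x,p\rangle$ and $\langle p,p\rangle$, and put $u_i=u_{f_i}$. Then $X(u_i)=0$, and $Lu_i=0$ by Lemmas \ref{EL} and \ref{key}. Consider the smooth function
\[
w=u_1\,Y(u_2)-u_2\,Y(u_1)
\]
on $M$. In the coordinates \eqref{param}, both $u_i$ depend only on $s$, and by \eqref{local} they solve the same linear equation
\[
2\eps_1u''+\eps\kappa^2u=0 .
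\]
Their Wronskian is $w$. So $dw=0$ on the dense set $M_0$, and $w$ is constant on $M$. At a point over $\Z$ we have $Y(u_i)=0$, since $Y$ is a multiple of $X$. Hence $w\equiv0$.

Now fix an interior point $m\in M_0$. As $\phi(m)$ is off the axis, the gradients $\vec x$ and $2\phi(m)$ of the invariant functions are independent. They therefore span $X^\perp$, the non-degenerate plane with basis $N,Y$. So we can choose $f_1,f_2$ such that, at $m$,
\[
f_1=f_2=0,\qquad N(f_1)=1,\qquad N(f_2)=0,\qquad Y(f_2)=1 .
\]
Then $u_1(m)=1$ and $u_2(m)=0$. By \eqref{identity} and \eqref{local},
\[
0=w(m)=Y(u_2)=-df_2(S_0Y)=-\frac{\kappa}{2r}.
\]
Thus $S_0=0$ at $m$, and by density $S_0=0$ everywhere.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
The surfaces of items 1, 2 and 4 have $S_0=0$ and constant $H$, so they are solutions. By Theorem \ref{fund}, item 3 consists exactly of the solutions that miss $\Z$. Such a surface is Riemannian precisely when $\eps_1=\delta=1$, so the four cases of Section \ref{sec:prel} give the seven rows of the table.

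Let $\phi$ be a solution that meets $\Z$. By Theorem \ref{cross}, $S_0=0$. Then $\nabla H=\dv S_0=0$, and $b=N+H\phi$ is a constant vector. The rotations carry both $N$ and $\phi$ along, so they fix $b$, which therefore lies on the axis. If $H=0$, the surface lies in a plane orthogonal to the axis. If $H\neq0$, it lies in the quadric $\langle p-p_0,p-p_0\rangle=\eps/H^2$, where $p_0=b/H$.

For $\eps=1$ these are items 1 and 2. For $\eps=-1$ there are no null tangent vectors, so the point of the surface in $\Z$ is on the axis. At that point the time-like vector $N=b-H\phi$ spans the axis, and we have item 4.
\end{pf}

\section{Two remarks on the group $\mathbf A_3$}\label{sec:par}

Numbers below refer to the arXiv version of \cite{BCO}.

\medskip
\noindent\textbf{The half-plane is flat.} The metric used in \cite[Theorem 9.2]{BCO} is our
\[
\bar g=-\frac{2\,dx\,dr}{r^2}=2\,dx\,d(1/r),
\]
which is visibly flat. That theorem holds for this metric, by Theorem \ref{fund}. However, the curvature of the profile obeys \eqref{elastica} with $C=0$, and not with $C=-1$.

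For example, take $\alpha(s)=(x,r)=(-s^3/6,\,s)$ with $s>0$. It has $\eps_1=1$, $N=(s/2,\,1/s)$, $\eps=-1$ and $k_1=-k_2=s^{-2}$. The generated surface has $H=0$, so it is a solution. Its profile has $\kappa=2/s$, and the left side of \eqref{elastica} equals $4C/s$, which vanishes only for $C=0$.

\medskip
\noindent\textbf{Invariant surfaces can cross $\Z$.} According to \cite[Theorem 9.1]{BCO}, a connected non-degenerate $\mathbf A_3$-invariant surface stays in one fundamental region. But the hyperboloid $z^2-2xy=1$ is invariant, and it crosses $y=0$ along two light-like lines. Theorem \ref{cross} covers this case as well. It shows that the only solutions that cross are pieces of one-sheet hyperboloids, which are already in the list.

\end{document}
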